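# Superconducting correlation and spin gap in the ordinary one-dimensional $t$-$J$ model at low density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional $t$-$J$ model is studied for $J$ slightly above $2t$, where it is not integrable, together with its anisotropic and parity-breaking neighbors. The ground-state energy at low density and a spin gap uniform in the length are obtained. The singlet-pair correlation function is shown to converge in the dilute limit to the density matrix of impenetrable bosons, and to dominate the density, spin and triplet correlations. The only Bethe-ansatz input is the equation of state of the Gaudin-Yang gas.

---

Few models of strongly correlated electrons are known analytically to favor superconductivity. In one dimension the examples are mostly integrable, and their correlation functions are inferred from the spectrum by conformal field theory.

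The $t$-$J$ chain is solvable at $J=2t$, where the superconducting correlation never dominates [1]. For $J>2t$ two electrons bind. Ogata *et al.* [2] proposed that the dilute system is then a gas of singlet pairs with a spin gap. Numerical work supports this for $2t<J\lesssim 3t$ [3–5], but to our knowledge it has not been derived. Bariev *et al.* [6] and Shiraishi, Morita and Kohmoto [7] obtained a spin gap and dominant pairing at low density by the Bethe ansatz. To keep integrability, they had to make the exchange anisotropic and break parity. The effect of removing the parity-breaking term was examined numerically in Ref. [7].

In this paper we show that neither the deformation nor integrability is needed, and we compute the correlation functions themselves. On an open chain of $L$ sites without double occupancy, let

$$
H=-t\sum_{x,\sigma}{\cal P}(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm h.c.}){\cal P}+\sum_xV_{x,x+1}. \tag{1}
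$$

Here $V$ is a Hermitian $4\times4$ matrix that conserves $S^z$ and acts on the two spins when both sites are occupied. Let $-\Lambda$ be its lowest eigenvalue, $|s\rangle$ the eigenvector, and $P^0$ the singlet projector. We write $V\in{\cal V}(\varepsilon)$ if

$$
\|V+2tP^0\|\le\varepsilon t,\qquad \Lambda>2t .
$$

The ordinary $t$-$J$ model is $V=-JP^0$, with $\Lambda=J$. The class also contains the Hamiltonian of Ref. [7] for small anisotropy $\gamma>0$, with the parity-breaking term ($\Lambda=2t\cosh\gamma$) or without it ($\Lambda=t+t\cosh\gamma$).

Let $n=N/L$ and $p=n/2$. Let $\Delta^\dagger_x$ create a pair in the state $|s\rangle$ on the sites $x,x+1$. In a ground state put $C_O(r)=L^{-1}\sum_x\langle O^\dagger_xO_{x+r}\rangle$. Our results are as follows.

*There is an $\varepsilon_0>0$ such that the following hold for every $V\in{\cal V}(\varepsilon_0)$, in particular for the ordinary model with $2t<J\le(2+\varepsilon_0)t$.*

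i) *As $n\to0$, the ground-state energy per site of the infinite chain is*
$$
e(n)=-\Big(\frac\Lambda2+\frac{2t^2}{\Lambda}\Big)n+\frac{\pi^2t^2}{24\Lambda}\,n^3+o(n^3).
$$

ii) *There is an $n_0(V)>0$ such that, for every $L$ and every even $N\le n_0L$, all states with $S^z\ne0$ lie at least $\frac t{10}\log^2(\Lambda/2t)$ above the ground state.*

iii) *Fix $y>0$, put $r=\lfloor y/p\rfloor$, and let $L\to\infty$ and then $n\to0$. Then*
$$
C_\Delta(r)/p\to(1-4t^2/\Lambda^2)\,g_1(y),
$$
*where $g_1$ is the one-body density matrix of impenetrable bosons at unit density. For the density, the spin, the single electron and the nearest-neighbor pairs with spin state orthogonal to $|s\rangle$, one has $C_O(r)/p\to0$. For continuous $\zeta$ with compact support in $(0,\infty)$,*
$$
\frac p{n^2}\sum_r\zeta(pr)\,C_n(r)\to\int\zeta(y)\Big[1-\frac{\sin^2\pi y}{(\pi y)^2}\Big]dy .
$$

The function $g_1$ was studied by Lenard and decays as $y^{-1/2}$ [8]. We quote one Bethe-ansatz result, Eq. (6) below, and derive the rest by variational estimates. For dilute bosons, the analogue of i) was proved in Ref. [9].

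**1**. *Basic Estimates.* Set $t=1$, $\kappa=\log(\Lambda/2)$, $P=|s\rangle\langle s|$ and
$$
Q=H+2\hat N\cosh\kappa .
$$
This measures the energy from that of free bound pairs at rest. We let $Q$ act on the infinite chain, and $Q_I$ is its restriction to states in an interval $I$. The letters $c,C$ denote positive constants, and $\varepsilon$ is always small.

A state is a function $\psi(x_1<\dots<x_N)$ with values in $({\bf C}^2)^{\otimes N}$. Let $\chi_b=1$ if $x_{b+1}=x_b+1$, and $\chi_b=0$ otherwise. Each such contact blocks two hops, so
$$
\langle Q\rangle=\sum_{\rm hops}|\psi(x)-\psi(x')|^2+\sum_b\langle\chi_b(2+V_b)\rangle+2N(\cosh\kappa-1). \tag{2}
$$
Let $Q_0$ be the first sum plus $\sum_b\langle\chi_b(1-P_b)\rangle$. Then $Q\ge Q_0-3\kappa\sum_b\chi_b$. We claim that
$$
Q\ge\tfrac12Q_0-C\kappa^2N,\qquad Q_I\ge cN^3/|I|^2-C\kappa^2N. \tag{3}
$$

Freeze all electrons except number $b+1$. Let $v_1,\dots,v_D$ be the values of $\psi$ on its $D$ available sites, and put ${\cal D}=\sum|v_{i+1}-v_i|^2$. For singlets $\|P_bP_{b+1}\|=1/2$, so here $\|P_bP_{b+1}\|\le3/4$. Hence $|v_1|\le C(|(1-P_b)v_1|+|(1-P_{b+1})v_1|)$. Together with $|v_i-v_j|^2\le D{\cal D}$, this gives
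$$
\sum_i|v_i|^2\le CD^2\big({\cal D}+|(1-P_b)v_1|^2+|(1-P_{b+1})v_D|^2\big).
$$
Thus $Q_0\ge c\sum_b(x_{b+2}-x_b)^{-2}$. By convexity, $Q_0\ge cN^3/|I|^2$ in $I$; for $N\le2$ this is the Poincaré inequality.

Next, $|v_1|^2\le2r^{-1}\sum|v_i|^2+2r{\cal D}$ for $r\le D$. Take $r=\min(D,\lceil\eta/\kappa\rceil)$ with $\kappa\le\eta$, and use $\kappa/D\le\eta/D^2+\kappa^2/\eta$. We get $\kappa\sum\chi_b\le C\eta Q_0+C\kappa^2N/\eta$. A small fixed $\eta$ proves (3).

We shall often use the IMS localization formula [10]. Let $w_a(\omega)$ be real functions of the positions and spins $\omega$, with $\sum_aw_a^2=1$. Then
$$
\sum_a\langle w_a\psi|Q|w_a\psi\rangle\le\langle Q\rangle+C\Big\langle\sum_{\omega'}\sum_a[w_a(\omega)-w_a(\omega')]^2\Big\rangle , \tag{4}
$$
where $\omega'$ differs from $\omega$ by one hop or one exchange. We call the last term the error of the partition $\{w_a\}$. For a product of partitions it is at most the sum of the errors.

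The first use of (4) is to cut the chain.

(A) *Let $Z$ be an interval of $r$ sites, and let $M$ count the electrons within distance $r+1$ of $Z$. There is a partition $\{w_a\}_{a\in Z}$, depending only on these electrons, for which the error plus the cost of deleting the bond $(a,a+1)$ in each $w_a\psi$ is at most $C\langle M^2\rangle/r^2$.*

Take $w_a=f_a/\|f\|$ with $f_a=1+\min(r,{\rm dist}(a,\{x_j\}))$. There is no cost if $M=0$. Otherwise $f_a\ge r/8M$ on half of $Z$, so $\|f\|^2\ge cr^3/M^2$. For each $a$, at most eight hops change $f_a$, each by at most one. The error is therefore at most $C\langle r/\|f\|^2\rangle$. Deleting the bonds costs at most $C\langle\sum_aw_a^2(n_a+n_{a+1})\rangle\le C\langle M/\|f\|^2\rangle$, and $M\le Cr$. This proves (A).

Now introduce the scaled variables $y_j=\kappa x_j$, $d_b=y_{b+1}-y_b$ and $q=Q/\kappa^2$. The continuum counterpart of $q$ is
$$
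q_{\rm GY}(\psi)=\int(|\nabla\psi|^2+N|\psi|^2)-2\sum_b\int\delta(d_b)|\psi|^2 \tag{5}
$$
on $y_1\le\dots\le y_N$, with spins $b,b+1$ in a singlet when $d_b=0$. It is the form of the attractive Gaudin-Yang (GY) Hamiltonian $-\sum\partial_j^2-4\sum_{i<j}\delta(y_i-y_j)+N$.

Let $f(\nu,\nu_s)$ be its ground-state energy per unit length at $\nu=\nu_\uparrow+\nu_\downarrow$ and $\nu_s=|\nu_\uparrow-\nu_\downarrow|$. The Bethe-ansatz solution [11] gives
$$
f(\nu,\nu_s)=\nu_s+\frac{\pi^2}3\nu_s^3+\frac{\pi^2}{48}(\nu-\nu_s)^3+O(\nu^4); \tag{6}
$$
see Eq. (8) of Ref. [12] with $|c|=2$.

A state in an interval of length $\ell$ can be repeated along the line, with or without reversing the spins of alternate copies. Hence (6) implies
$$
q_{\rm GY}\ge\ell f(N/\ell,0)\ \text{ in an interval of length }\ell,\qquad q_{\rm GY}\ge1\ \text{ if }S^z\neq0. \tag{7}
$$
The second bound follows by letting $\ell\to\infty$. Since $f$ is convex, $f(\nu,0)\ge c\nu^3$ on any bounded range of $\nu$. In particular $q_{\rm GY}\ge0$.

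(B) *Fix $N$ and let $\varepsilon\to0$. Unit vectors with bounded $q$, in a bounded scaled interval, have a subsequence converging in $L^2$ to some $\psi$ with $q_{\rm GY}(\psi)\le\liminf q$.*

By (3), $Q_0/\kappa^2$ is bounded. After the shift $x_j\to x_j-j$, the configurations are the lattice points of a closed chamber, and the piecewise linear interpolants are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$. The estimate of $|v_1|^2$ above gives convergence of the contact terms. The attraction has coefficient $(\Lambda-2)/\kappa\to2$. The term with $1-P_b$ has coefficient at least $1/\kappa$, which enforces the singlet condition. This proves (B).

**2**. *Bound Pairs.* In this section $N$ is fixed, lengths are scaled, and constants may depend on $N$. A "model" is either a lattice with $V\in{\cal V}(\varepsilon)$ or the GY gas, for which $\Lambda=2$. All estimates are uniform in the model. Put $\rho^2=\sum_j(y_j-\bar y)^2$, where $\bar y$ is the center of mass. For $N=2m$ put
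$$
W=\sum_{k=1}^{m-1}(1+d_{2k})^{-2}.
$$

Two electrons with total momentum $k$ have a bound state with spin $|s\rangle$. Its energy is $q=4\sin^2(\kappa k/2)/\Lambda\kappa^2$, which is $k^2/2$ for the GY gas. Its relative wave function tends to $\varphi(d)\propto e^{-d}$ as $k\to0$. The rest of the spectrum lies above $q=2$, because the only negative term in (2) has rank one at fixed $k$.

Let $u$ be smooth with compact support in $0<X_1<\dots<X_m<1$. The *pair state* $u$ is
$$
u(X_1,\dots,X_m)\prod_k\varphi(d_{2k-1})|s\rangle_{2k-1,2k},\qquad X_k=\frac{y_{2k-1}+y_{2k}}{2\ell},
$$
with $\varphi$ cut off at $d\sim\sqrt\ell$ and the norm fixed to $\|u\|$. Dividing out $\varphi$ in (2) shows that $\ell^2q\to\|\nabla u\|^2/\Lambda$ as $\ell\to\infty$. Convergence to a nonsmooth $u$ is defined by $L^2$ approximation.

(C) *Let $\ell\to\infty$ along a sequence of models with convergent $\Lambda$. Let $\psi$ be unit vectors in $[0,\ell]$ with $q(\psi),\langle W\rangle\le C\ell^{-2}$, and suppose that $q\ge-C\ell^{-2}$ on vectors supported in ${\rm supp}\,\psi$. Then a subsequence converges to a pair state $u\in H_0^1$ with $\|u\|=1$, and $\liminf\ell^2q(\psi)\ge\|\nabla u\|^2/\Lambda$.*

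By the bound on $W$, there is a dyadic $r\in[\ell^{1/4},\ell^{1/2}]$ for which
$$
r^{-2}\,{\rm Prob}(\text{some }d_{2k}\in[r/2,4r])=o(\ell^{-2}).
$$
Partition according to whether each $d_{2k}$ is below $2r$ or above $r$. The error is $o(\ell^{-2})$. The pieces with some $d_{2k}\le2r$ have total weight $O(r^2/\ell^2)=o(1)$, so their energy is at least $-o(\ell^{-2})$.

On the remaining piece, $q$ is exactly the sum of $m$ two-electron operators. By the two-electron spectrum, the weight outside the product of the bound-state bands is $O(\ell^{-2})$. The weight of momenta above $A/\ell$ is $O(A^{-2})$. The amplitudes are therefore compact in $L^2$, and Fatou's lemma gives the energy bound. The limit lies in $H^1({\bf R}^m)$ and vanishes outside the simplex, so it lies in $H^1_0$. This proves (C).

The next statement keeps the pairs apart and verifies the hypotheses of (C).

(D) *For each $N$ there are $\varepsilon_N,c_N>0$ such that, for the GY gas and for $V\in{\cal V}(\varepsilon_N)$, one has $q\ge c_N$ if $N$ is odd and $q\ge c_NW$ if $N$ is even.*

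This is clear for $N\le2$, and we proceed by induction. For large $\rho$, partition according to which $d_b$ is at least half of the largest gap. The error is $C\rho^{-2}$. On each piece, $q$ is the sum of the energies of two smaller clusters. Using (3) for small $\rho$, we obtain
$$
q\ge c-C(1+\rho)^{-2}\ \ (N\text{ odd}),\qquad q\ge cW-C(1+\rho)^{-2}\ \ (N\text{ even}). \tag{8}
$$
In the even case, a cut at odd $b$ leaves two odd clusters, and a cut at even $b$ loses only one term of $W$, of order $\rho^{-2}$.

On a bounded range of $\rho$, a lower bound on $q_{\rm GY}$ by a continuous function of $\rho$ passes to the lattice with an arbitrarily small loss when $\varepsilon$ is small. To see this, localize $\bar y$ in a long interval and apply (B). For odd $N$, a partition at a large radius now proves (D), with (8) outside and (7) inside.

For even $N\ge4$, it suffices by (8) to prove
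$$
q\ge c(1+\rho)^{-2}. \tag{9}
$$
We do this in three steps, following the standard treatment of zero-energy states [13].

*Large $\rho$.* Let $h=(m^2-3)^2/4$. For every $\eta>0$ there is an $R$ such that
$$
q\ge(2h/\Lambda-\eta)\rho^{-2}\quad\text{on states supported in }\rho\ge R. \tag{10}
$$
A slowly varying partition in $\log\rho$ reduces this to shells of a fixed large ratio. Suppose it failed on shells tending to infinity. Localize $\bar y$ on a large multiple of the shell radius. By (8), statement (C) applies, and the limit $u$ violates
$$
\|\nabla u\|^2\ge h\int\frac{|u|^2}{\sum_k(X_k-\bar X)^2}.
$$
But this is Hardy's inequality in the wedge $X_1<\dots<X_m$. Its constant is $[l+(m-3)/2]^2=h$, where $l=m(m-1)/2$ is the degree of the positive harmonic polynomial $\prod_{j<k}(X_k-X_j)$.

*The GY gas.* Remove the center of mass. We claim that $q_{\rm GY}\ge c\,1_{\rho\le2R}$ for some $c>0$. Otherwise, for each $i$, the operator $q_{\rm GY}-i^{-1}1_{\rho\le2R}$ has a Dirichlet eigenfunction $\psi_i$ with negative eigenvalue in some large ball. Normalize it by $\int_{\rho\le2R}|\psi_i|^2=1$. For Lipschitz $\theta(\rho)$, the eigenvalue equation gives
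$$
q_{\rm GY}(\theta\psi_i)\le\int\theta'^2|\psi_i|^2+i^{-1}\int_{\rho\le2R}\theta^2|\psi_i|^2. \tag{11}
$$
Take $\theta=0$ for $\rho\le R$ and $\theta=\rho^\beta$ for $\rho\ge2R$. Then (10) shows that $\int_{\rho\ge2R}\rho^{2\beta-2}|\psi_i|^2$ is bounded in $i$ whenever $\beta^2<h-\eta$.

If $m\ge3$, then $h\ge9$ and we can take $\beta=2$. By (11), cutting $\psi_i$ off at a large radius $a$ gives a state with energy at most $Ca^{-4}+i^{-1}$. Confine its center of mass to a length $a$, at cost $\pi^2/Na^2$. The state then lies in an interval of length $3a$. By (6) and (7), its energy is at least $(1-o(1))\pi^2N^3/432a^2$. Since $N^4>432$, this is impossible for large $a$ and $i\to\infty$.

If $m=2$, take $\beta=0$. By (7) we may assume $S^z=0$. Such a state is a scalar function of two ordered up positions and two ordered down positions, and it vanishes when equal spins meet. Define
$$
A=e^{-d_1-d_3}\big[(d_1+d_3-1)(1-e^{-2d_2})+2d_2\big],\qquad B=2d_1d_3\,e^{-d_1-2d_2-d_3}.
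$$
Let $F=A+B$, $A$, $B$ when the spin order is $\uparrow\downarrow\uparrow\downarrow$, $\uparrow\downarrow\downarrow\uparrow$, $\uparrow\uparrow\downarrow\downarrow$ respectively, and likewise with all spins flipped. Both $A$ and $B$ satisfy $\nabla^2A=4A$, $\nabla^2B=4B$. With $D_b=\partial_{b+1}-\partial_b$, direct differentiation gives
$$
B=0,\quad D_1(2A+B)=-4A\ \text{ at }d_1=0;\qquad A=0,\quad D_2(A+2B)=-4B\ \text{ at }d_2=0,
$$
and the same at $d_3=0$ as at $d_1=0$. These are the contact conditions. So $F$ is a zero-energy solution, positive inside the connected domain, and
$$
\int F^2|\nabla(\psi_i/F)|^2\le q_{\rm GY}(\psi_i)\le i^{-1}.
$$
By (11), the $\psi_i$ are bounded in $H^1$ on $\rho\le2R$. A subsequence therefore converges locally to a nonzero multiple of $F$. Fatou's lemma gives $\int F^2/(1+\rho)^2<\infty$. This is false, since $A$ grows linearly in $d_2$ for $d_1,d_3\le1$.

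The claim follows. Partitioning at $R\le\rho\le2R$, and using (10) and $q_{\rm GY}\ge0$, we also have $q_{\rm GY}\ge c(1+\rho)^{-2}-C1_{\rho\le2R}$. A convex combination of the two bounds gives (9) for the GY gas.

*The lattice.* Take a two-piece partition that varies slowly in $\log\rho$ between $R$ and a large $R'$. Its error is an arbitrarily small multiple of $(1+\rho)^{-2}$. Use (10) on the outer piece, and transfer the GY bound to the inner piece. This proves (9), and hence (D).

**3**. *Ground State.* So far the allowed $\varepsilon$ depends on $N$. We now remove this dependence.

(E) *There are absolute constants $\varepsilon_0,c>0$ such that, for $V\in{\cal V}(\varepsilon_0)$ and all $N$ and $I$,*
$$
Q_I\ge cN^3/|I|^2,\qquad Q\ge\kappa^2/2\ \text{ if }S^z\ne0. \tag{12}
$$
*The bounds (D) also hold for every $N$, with constants depending on $N$ and $V$.*

Write $\ell=\kappa|I|$. For given $N_0$, we first obtain $Q_I\ge2cN^3/|I|^2$, with $c$ independent of $N_0$, in two regimes.

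- *$N\le N_0$ and $\ell\ge\ell_*(N_0)$.* This follows from (C) and (D). For even $N$, the lowest eigenvalue of $-\nabla^2$ in the simplex is at least $\pi^2m^3/3$. For odd $N$, $q\ge c_N$.
- *$\ell\le\ell_*$ and any $N$.* If $N/\ell$ exceeds an absolute constant, use (3). Otherwise $(N,\ell)$ ranges over a compact set, and (B) and (7) apply for small $\varepsilon$.

We prove $Q_I\ge\Phi(N)/|I|^2$, with $\Phi(N)=c(N^3+N^{11/4})$, by induction on $|I|$. Only $N>N_0$ remains. Apply (A) in a central zone of about $N^{-1/3}|I|$ sites. Both parts have length at most $(1+CN^{-1/3})|I|/2$. Since $\Phi$ is convex,
$$
|I|^2Q_I\ge8\Phi(N/2)(1-CN^{-1/3})-CN^{8/3}\ge c(N^3+2^{1/4}N^{11/4})-CN^{8/3}.
$$
Since $11/4>8/3$, this exceeds $\Phi(N)$ once $N_0$ is a large absolute constant. The first bound of (12) follows.

For the second, let $\delta(\ell)$ be the smaller of $3/4$ and the lowest $q$ with $S^z\ne0$ in length $\ell$, over all $N$. Fix a large $\ell_*$. For small $\varepsilon$, $\delta(\ell_*)=3/4$: large $N$ is covered by the first bound, and the finitely many others by (B) and (7).

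For $\ell>\ell_*$, apply (A) in the middle third. One part has $S^z\ne0$ and the other has $q\ge0$, so $q\ge\delta(3\ell/4)-CN^2/\ell^2$. Combine this with the first bound, giving the latter the weight $\ell^{-1/2}$, and minimize over $N$. We get
$$
\delta(\ell)\ge(1-\ell^{-1/2})\,\delta(3\ell/4)-C/\ell .
$$
The losses sum to $O(\ell_*^{-1/2})$, so $\delta\ge1/2$.

Finally, localize $D=x_N-x_1$ dyadically, and then $x_1$ on the scale $D$. Only two coordinates are involved, so the error is $C/D^2$ with $C$ absolute. By (12), $Q\ge(cN^3-C)/D^2$. This gives (9) for all $N>N_0$ if $N_0$ was chosen large. The induction through (8) thus continues for all $N$ at fixed $V$, and (E) is proved.

From now on $V\in{\cal V}(\varepsilon_0)$ is fixed and lengths are in lattice units. Statements (C) and (E), the pair states and the min-max principle determine the charge excitations:

(F) *For fixed $N=2m$ and $|I|\to\infty$, the eigenvalues of $\Lambda|I|^2Q_I$ converge to those of the kinetic energy $T=-\nabla^2$ of $m$ impenetrable bosons in the unit interval. The eigenspaces converge to the corresponding pair states.*

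Fill the chain with separated intervals of about $m/p$ sites, each holding $m$ pairs. Letting $L\to\infty$, $p\to0$ and then $m\to\infty$, we find that the ground state satisfies
$$
\langle Q\rangle/L\le(\pi^2/3\Lambda+o(1))\,p^3. \tag{13}
$$
The matching lower bound is obtained in Sec. 5.

**4**. *Spin Excitations.* The bound (12) does not yet give a spin gap, because the ground state has extensive energy. We locate the excess spin at a cost independent of $L$, and then remove it.

Let $Q^\mu=Q-\mu\hat N$, and let $\Omega$ be its minimum on the chain over states with at most $N$ electrons.

(G) *If $\mu>0$ is small, depending only on $V$, every state with at most $N$ electrons and $S^z\ne0$ has $\langle Q^\mu\rangle\ge\Omega+\kappa^2/10$.*

Suppose $S^z>0$; the other sign is the same. For $x\in{\bf Z}$, put $\sigma(x)=1$ if the total $S^z$ on the sites up to $x$ is positive, and $\sigma(x)=0$ otherwise. Then $\sigma=0$ for $x\le0$ and $\sigma=1$ for $x\ge L$. A hop or exchange on the bond $(x,x+1)$ changes $\sigma$ only at $x$. Let $\bar\sigma(I)$ be the mean of $\sigma$ on $I$.

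Fix a large $\ell_0$ and put $\ell_k=2^k\ell_0$. Start from an interval $I_K$ of length $\ell_K\ge L\ell_0$ centered at the origin, so that $|\bar\sigma(I_K)-1/2|\le1/\ell_0$. Given $I_k$, choose a subinterval $I_{k-1}$ of half the length with probability proportional to
$$
\exp\big(-\ell_k^{1/4}\,|\bar\sigma(I_{k-1})-\bar\sigma(I_k)|\big).
$$
The means on the two halves of $I_k$ average to $\bar\sigma(I_k)$. Sliding from one half to the other, we find a subinterval whose mean is within $2/\ell_k$ of it. The entropy of the choice is at most $\log\ell_k$, so the expected change of the mean is at most $\ell_k^{-1/4}(\log\ell_k+2)$. Summing over $k$,
$$
{\bf E}\,|\bar\sigma(I_0)-1/2|\le C\ell_0^{-1/5}. \tag{14}
$$

Use the square roots of the probabilities of the sequences $(I_K,\dots,I_0)$ as the partition in (4). Changing $\sigma(x)$ changes the exponent at step $k$ by at most $3\ell_k^{-3/4}$, and only if $x\in I_k$. The relative entropy of that step is then at most $C\ell_k^{-3/2}$. The squared Hellinger distance is bounded by the relative entropy, so the chain rule bounds the error by
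$$
C\sum_x\sum_k{\rm Prob}(x\in I_k)\,\ell_k^{-3/2}=C\sum_k\ell_k^{-1/2}\le C\ell_0^{-1/2}. \tag{15}
$$
This is uniform in $L$ and in the state.

Choose two points independently and uniformly in $I_0$, and call them $a\le b$. Let $Y$ count the electrons in $(a,b]$. If $a<b$, delete the bonds $(a,a+1)$ and $(b,b+1)$. The outer part has $Q^\mu\ge\Omega$, since its energy is that of a state with $(a,b]$ empty. The inner part has $S^z\ne0$ whenever $\sigma(a)\ne\sigma(b)$. Using half of each bound in (12),
$$
Q^\mu\ge\Omega+\frac{\kappa^2}4\,1_{\sigma(a)\ne\sigma(b)}+\frac{cY^3}{\ell_0^2}-\mu Y-C(n_a+n_{a+1}+n_b+n_{b+1}).
$$
This also holds for $a=b$.

We average this inequality. By (14), the indicator has mean at least $1/2-C\ell_0^{-1/5}$. Fix a small $\eta\ge1/\ell_0$. A site farther than $\eta\ell_0$ from both ends of $I_0$ lies in $(a,b]$ with probability at least $\eta$. The last term therefore has mean at most $C\eta+C\,{\bf E}Y/\eta\ell_0$. Minimizing over $Y\ge0$ and adding (15), we obtain
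$$
\langle Q^\mu\rangle\ge\Omega+\frac{\kappa^2}8-C\big(\ell_0^{-1/5}+\eta+\eta^{-3/2}\ell_0^{-1/2}+\mu^{3/2}\ell_0\big).
$$
Choosing $\eta$, $\ell_0$ and $\mu$ in this order proves (G).

It remains to fix the particle number. Let $E(N')$ be the lowest value of $Q$ with $N'\le N-2$ electrons, and put $r=\lfloor L/10N\rfloor$. Use the partition
$$
w_a\propto\big({\rm dist}(a,\{x_j\}\cup\{0,L+1\})-r\big)_+ .
$$
At least half of the sites have distance at least $2r$, so the error is $C/r^2$, as in (A). In each piece the $r$-neighborhood of $a$ is empty, and a pair state can be inserted there at cost $C/r^2$. Thus
$$
E(N'+2)\le E(N')+Cn_0^2\le E(N')+2\mu
$$
if $N/L\le n_0$ and $n_0$ is small. By (G), $\Omega$ is attained at an even particle number. The last inequality shows that it is also attained at $N$, if $N$ is even. Hence (G) gives ii): *the spin excitations have a gap uniform in $L$.*

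**5**. *Correlation Functions.* We reduce the ground state to cells holding a bounded number of pairs, to which (F) applies. Divide the line into blocks $B$ of $b=\lfloor1/p\rfloor$ sites.

First apply (A) in every third block and use (12) on the pieces. Averaging over the three possible shifts gives
$$
b^2\langle Q\rangle\ge\sum_B\langle cN_B^3-CN_B^2\rangle .
$$
With (13), it follows that
$$
\sum_B\langle N_B^3\rangle\le CpL. \tag{16}
$$

Next fix a large integer $K$ and apply (A) in every $K$-th block, averaging over the $K$ shifts. By (16), the total cost is at most $Cp^3L/K$. Each piece lies in a cell of $(K+1)b$ sites. Translate these cells to a common position and average their reduced states. As $L\to\infty$, this gives a density matrix $\Gamma$ on one cell that commutes with $\hat N$ and satisfies
$$
\langle\hat N\rangle_\Gamma=2K+o(1),\qquad \langle Q\rangle_\Gamma\le Kb\,\langle Q\rangle/L+Cp^2. \tag{17}
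$$

A term $O^\dagger_xO_{x+r}$ that lies inside a cell, at least three blocks from its ends, commutes with the partition. Its expectation is therefore unchanged. For $r\le y/p$, this holds for all but a fraction $C(1+y)/K$ of the shifts. Each term is bounded by the electron numbers on its sites. Up to an error $C(1+y)/K$, the ratio $C_O(r)/p$ thus equals $1/K$ times the expectation in $\Gamma$ of the sum of interior terms. The smeared density correlation is treated in the same way, with (16) controlling the omitted terms.

Let $p\to0$ at fixed $K$. By (12), (13) and (17), $\langle\hat N^3\rangle_\Gamma$ is bounded and the weight of odd $N$ vanishes. By (F) and the energy bound, a subsequence converges in trace norm to a state $\Gamma_K$ of impenetrable bosons on $[0,K+1]$, with
$$
\langle m\rangle=K,\qquad\langle T\rangle\le\pi^2K/3+C. \tag{18}
$$

The sums of interior terms are bounded by $C\hat N$, or by $C\hat N^2$ for the smeared density. Their limits can therefore be computed on smooth pair states.

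- The normalized $\varphi$ has weight $1-e^{-2\kappa}=1-4/\Lambda^2$ on neighboring sites, and distant pair operators commute. So $\sum_x\Delta^\dagger_x\Delta_{x+r}$ tends to $(1-4/\Lambda^2)\int a^\dagger(X)a(X+y)\,dX$, where $a$ is the boson field.
- The smeared electron density tends to twice the boson density.
- Two electrons are at the exact distance $r$ with probability $O(p)$. So the unsmeared density and spin terms tend to zero.
- Moving one electron by $r$ leaves the support of the pair state, and a pair operator orthogonal to $|s\rangle$ annihilates it. These terms also tend to zero.

Finally let $K\to\infty$. By Girardeau's mapping [14], $\Gamma_K$ is a state of free fermions with momenta $k_j=\pi j/(K+1)$. Let $n_j^0$ be the occupation numbers of the Fermi sea $\Pi$ with $k_j\le\pi$. The minimum of $T-\pi^2m$ is $-2\pi^2K/3+O(1)$. Hence $\langle T\rangle\ge\pi^2K/3-C$, which with (17) and (13) proves i).

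Moreover, (18) gives
$$
\sum_j|k_j^2-\pi^2|\,\langle|n_j-n^0_j|\rangle\le C .
$$
Since $|k_j^2-\pi^2|\ge|j-K-1|/(K+1)$, the fermionic one-particle matrix $\gamma_K$ obeys
$$
{\rm Tr}(\gamma_K-\Pi)^2\le\sum_j\langle|n_j-n_j^0|\rangle\le C\sqrt K .
$$
Its average over translations within the cell therefore converges to the projection on $|k|\le\pi$.

On any fixed interval, the translation-averaged states have bounded kinetic energy and bounded $\langle m^3\rangle$, so they are compact in trace norm. A fermion state whose one-particle matrix is a projection is the corresponding Fermi sea. The averaged states thus converge locally to the ground state of impenetrable bosons at unit density. The observables above are local, since the Jordan-Wigner string lies between $X$ and $X+y$. This proves iii).

The results are collected in Table I. The exponents $1/2$ and $2$ are the values $1/K_\rho$ and $K_\rho$ at $K_\rho=2$, the dilute-limit value found for the deformed model [6,7].

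**Table I.** Correlations at distance $y/p$ in the dilute limit.

| Correlation | Limit | Exponent in $y$ |
|---|---|---|
| Singlet superconductivity | $p\,(1-4t^2/\Lambda^2)\,g_1(y)$ | $1/2$ |
| Charge density (connected, smeared) | $-n^2\sin^2(\pi y)/(\pi y)^2$ | $2$ |
| Spin, triplet pair, single electron | $o(p)$ | — |

We have not computed $\varepsilon_0$ or $n_0$. Also, iii) concerns any fixed multiple of the pair spacing as $n\to0$, not $r\to\infty$ at fixed $n$. Within this range, the spin gap and *the dominance of the singlet-superconducting correlation* require only that two electrons bind. In particular they occur in the ordinary $t$-$J$ model, with spin-rotation symmetry and parity intact.
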